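# UNIVERSAL BOUND ON THE CHARGE JUMPS OF A LARGE QUANTUM DOT WITH AND WITHOUT SPIN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature population $n$ of a large quantum dot joined by a single-mode contact to a Luttinger liquid with charge parameter $g$. The barrier may have any height and shape, and no two-state approximation is made. For spinless electrons, and for spin-1/2 electrons with a spin-isotropic lead, we prove that every jump of $n$, at any gate voltage, is at least $g^{1/2}$. The jumps in one period add up to less than one electron. Hence (i) for $g\ge1$, and in particular for noninteracting electrons, the Coulomb staircase is smeared by any finite barrier; (ii) for $g\ge1/4$ there is no phase with alternating integer and half-integer plateaus. This excludes staircase phases that had been predicted variationally at $g=1$ and $g=1/2$. For spinless electrons we show that both thresholds are exact: a suitable barrier produces $p$ jumps per period if and only if $p^2g<1$.

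## I. INTRODUCTION

A quantum dot that is isolated from its lead holds an integer number of electrons. Its population $n$ rises with the dimensionless gate voltage $x$ in unit steps, forming the Coulomb staircase [1]. Once the contact is opened the charge fluctuates, and one may ask whether the steps stay sharp at zero temperature.

For noninteracting leads the answer is known in two limits. A nearly closed dot reduces to a Kondo problem, with one channel for spinless electrons and two for spin 1/2 [2]. A nearly open dot can be treated by bosonization [3,4]. The steps are smeared in both limits, and Matveev argued that the same is true in between.

Kolomeisky, Konik, and Qi [5] reopened the question for a Luttinger-liquid lead. Keeping two charge states, they found from renormalization-group equations that a jump at half-integer $x$ obeys $\Delta n\ge g^{1/2}$. Keeping the whole periodic barrier, they found variationally a second, tricritical, kind of behavior. It has sharp steps even at $g=1$, and an intermediate phase with half-integer plateaus. They reported similar phases for noninteracting electrons with spin, and left open whether the charge states dropped in the two-state model can restore a true staircase. A later renormalization-group study of nearly open and nearly closed dots with spin again predicted a universal jump [6]. Artifacts of the variational method were noted in a related problem [7], and the spinless dot has been simulated [8].

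The rigorous results closest to ours concern ferromagnetic chains with inverse-square exchange. Thouless [9] argued that their magnetization cannot be small without vanishing. Simon and Sokal [10] proved this under a hypothesis on the decay of correlations. Aizenman, Chayes, Chayes, and Newman [11] proved it unconditionally for Ising and Potts chains; see also [12,13]. Recently the bound was extended to irregular Ising couplings [14], and shown to be an equality at the critical point of Ising and spin-boson models [15].

These theorems do not cover the dot. Its charge is unbounded, and at a general gate voltage no symmetry relates the two phases that meet at a jump. With spin there is a further obstacle. The spin mode has no charging energy, so it remains gapless, and it couples nonlinearly to the charge.

In this paper we prove $\Delta n\ge g^{1/2}$ for the full problem, with and without spin. The key estimate states that the spin mode can add at most $1/2$ to the exponent governing a domain wall between two phases, whatever those phases are.

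Section II defines the model and states the results. Section III proves the bound. Section IV shows that it is optimal for spinless electrons. Section V discusses the consequences and the remaining questions.

## II. FORMULATION OF THE PROBLEM

### A. The action

We set $\hbar=1$, and write $\nu=1$ for spinless and $\nu=2$ for spin-1/2 electrons. The number of electrons on the dot is a field $\phi(\tau)$ with period $\beta$, the inverse temperature. Its action is

$$
A_x[\phi]=\int d\tau\Big[\frac M2\dot\phi^2+\frac\kappa2(\phi-x)^2+U(\phi)\Big]+\frac12\iint d\tau\,d\tau' J_\beta(\tau-\tau')[\phi(\tau)-\phi(\tau')]^2-F[\lambda(\phi)]. \tag{1}
$$

Here $\kappa=e^2/C>0$ and $M>0$, and the kinetic term defines a Brownian loop measure. The kernel $J_\beta$ is the periodization of a bounded, even function $J\ge0$ with

$$
\lim_{\tau\to\infty}\tau^2J(\tau)=\frac1{\nu g}. \tag{2}
$$

We write $J_0=\int J$. At low frequencies the nonlocal term is $(\pi/\nu g)\int(d\omega/2\pi)|\omega||\phi(\omega)|^2$, as in [5,6]. Noninteracting electrons have $g=1$. The mass and the short-time form of $J$ provide a cutoff of the Caldeira–Leggett type [16].

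The barrier is described by two even $C^2$ functions with

$$
U(\phi+1)=U(\phi),\qquad \lambda(\phi+1)=-\lambda(\phi).
$$

They are otherwise arbitrary. For spinless electrons $\lambda=0$, and the last term of (1) is a constant. By a *cosine barrier* we mean $U=-V\cos2\pi\phi$ with $V\ge0$, and $\lambda\propto\cos\pi\phi$.

### B. The spin mode

Backscattering of spin-1/2 electrons is proportional to $\cos\pi\phi\,\cos\pi\phi_s$, where $\phi_s=\phi_\uparrow-\phi_\downarrow$. In a spin-isotropic lead $\cos\pi\phi_s$ has dimension $1/2$. At ordered times its $2p$-point function is proportional to

$$
\sum_{e_i=\pm1,\ \sum e_i=0}\ \prod_{i<j}|\tau_j-\tau_i|^{e_ie_j}=2^p\,{\rm Pf}\Big[\frac1{\tau_j-\tau_i}\Big].
$$

This is the correlator of a Majorana fermion, which is the basis of Matveev's solution [4]. Equivalently, it is the correlator of the boundary spin of a critical Ising model; compare [17].

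We impose the spin cutoff in this representation. Thus

$$
F[h]=\ln{\rm Tr}\,{\cal T}\exp\Big\{-\int_0^\beta[H_s-h(\tau)\sigma_1^z]\,d\tau\Big\},
$$

$$
H_s=-\frac12\sum_{j=1}^{R}t_{2j-1}\sigma_j^x-\frac12\sum_{j=1}^{R-1}t_{2j}\sigma_j^z\sigma_{j+1}^z , \tag{3}
$$

with bounded $t_j>0$. Let $\rho$ be the spectral measure, at the first site, of the infinite tridiagonal matrix with zero diagonal and off-diagonal entries $t_1,t_2,\dots$. We assume only that $\rho$ has a continuous positive density near zero energy.

For $R,\beta\to\infty$ the correlators of $\sigma_1^z$ are then Pfaffians of a propagator that decays as $1/\tau$, as required. The measure $\rho$ is the shape of the fermion band. Every even probability measure of bounded support with such a density, for example a flat band, is obtained from some choice of the $t_j$.

We shall use three elementary properties of $F$: it is even, it is convex, and $|F[h]-F[h']|\le\int|h-h'|$.

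### C. Results

Take any sequence $\beta_k,R_k\to\infty$ and put $n_k(x)=\langle\phi(0)\rangle$. These functions are nondecreasing and odd, and $n_k(x+1)=n_k(x)+1$. By Helly's theorem a subsequence converges for every $x$. Our statements hold for every such limit $n(x)$. A jump is a positive value of $\Delta n=n(x+0)-n(x-0)$.

Let $\Gamma=\sup|U''|+\sup|\lambda''|$.

**Theorem 1.** *For $\nu=1$ and for $\nu=2$, every jump satisfies*

$$
\Delta n\ge g^{1/2}. \tag{4}
$$

*The jumps in one period add up to at most $\Gamma/(\kappa+\Gamma)<1$. In particular their number is less than $g^{-1/2}$.*

**Corollary.** *(i) If $g\ge1$, then $n(x)$ is continuous. (ii) If $1/4\le g<1$, there is at most one jump per period, and it lies at integer or half-integer $x$. For a cosine barrier it can lie only at half-integer $x$.*

**Theorem 2.** *Let $\nu=1$ and $U=-V\cos2\pi p\phi$, where $p$ is a positive integer with $p^2g<1$. For large enough $V$ there are exactly $p$ jumps per period. They lie at $x\in(\mathbb Z+\frac12)/p$, and their size tends to $1/p$ as $V\to\infty$.*

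## III. LOWER BOUND ON THE JUMP

We take two independent copies of the system, one on each side of a jump, and exchange their paths on a long time interval. The bulk free energies cancel, and only the cost of the domain walls remains. We then compare this cost with the number of places where the walls can be put. Exchanging two copies is a familiar device for random surfaces [18], and the comparison is a version of Thouless's argument [9].

Below, $c$ denotes constants that do not depend on $k$ or on the interval.

### A. Preliminary estimates

**Slope.** Let $y=\beta^{-1}\int\phi$, so that $n_k'=\kappa\beta\,{\rm Var}\,y$. Integration by parts in $y$ gives

$$
\langle(y-\langle y\rangle)\partial_yA\rangle=1,\qquad\langle(\partial_yA)^2\rangle=\langle\partial_y^2A\rangle\le\beta(\kappa+\Gamma),
$$

where the last step uses the convexity of $F$. The Schwarz inequality yields $n_k'\ge\kappa/(\kappa+\Gamma)$. Hence $n(x)-\kappa x/(\kappa+\Gamma)$ is nondecreasing. This proves the bound on the sum of the jumps.

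**Zero-temperature states.** Let ${\cal C}$ be the covariance of the Gaussian part of (1), and let ${\cal G}$ be the kernel of $(-M\partial_\tau^2+\kappa+2J_0)^{-1}$. Expanding in $J_\beta$ shows that ${\cal C}$ is the convolution of ${\cal G}$ with a positive measure of mass $(\kappa+2J_0)/\kappa$. So ${\cal C}$ and ${\cal C}'$ are bounded in $L^1$ and $L^\infty$, uniformly for $\beta\ge1$.

Under $\phi\to\phi+f$ the non-Gaussian part of (1) changes by at most $c\|f\|_1$. A Gaussian shift therefore gives

$$
\Big\langle\exp\int f(\phi-x)\Big\rangle\le\exp\Big(\frac12\int f\,{\cal C}f+c\|{\cal C}f\|_1\Big).
$$

Take $f$ to be a multiple of $\delta_\tau$ or of $\delta_\tau-\delta_{\tau'}$. It follows that all moments of $\phi(\tau)-x$ are uniformly bounded, and that $\langle|\phi(\tau)-\phi(\tau')|^4\rangle\le c|\tau-\tau'|^2$ for $|\tau-\tau'|\le1$.

By Kolmogorov's criterion, if $x_k\to x$, a subsequence of the path measures converges weakly, together with its moments. The limit is a stationary measure on continuous paths, which we call a *state at $x$*. Two states will always be taken along a common subsequence.

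By the ergodic theorem, the forward and backward time averages of $\phi$ in a state converge almost surely and in $L^2$. They have the same limit $\bar\phi$, which may be random.

### B. Cost of an exchange in the spin sector

Fix $h_0>0$ with $|\lambda|\le h_0$.

**Lemma 1.** *Let $I$ be an interval of length $\ell\ge1$. Let $h_1,h_2$ be piecewise continuous fields bounded by $h_0$, and let $\tilde h_1,\tilde h_2$ result from exchanging them on $I$. For all $k$ larger than a number depending only on $\ell$ and the model,*

$$
F[h_1]+F[h_2]-F[\tilde h_1]-F[\tilde h_2]\le2\ln\ell+c , \tag{5}
$$

*where $c$ does not depend on the fields.*

*Proof.* We first reduce to constant fields. Write $F(p,q)$, where $p$ is the field on $I$ and $q$ the field outside. Let $\pm$ denote the constant fields $\pm h_0$.

The Trotter formula turns (3) into a classical Ising ferromagnet. By the FKG inequality [19], its spins are positively correlated in fields of any sign. Hence $F$ has increasing differences: if $p\ge p'$, then $F(p,q)-F(p',q)$ is nondecreasing in $q$. Define

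$$
f(p,q)=F(p,q)-F(p,-)-F(-,q)+F(-,-).
$$

This function also has increasing differences. It is nonnegative, and nondecreasing in each argument. The left side of (5) equals

$$
\begin{aligned}
&[f(p_1,q_1)-f(p_2,q_1)]+[f(p_2,q_2)-f(p_1,q_2)]\\
&\qquad\le[f(+,q_1)-f(p_2,q_1)]+f(p_2,+)\\
&\qquad\le[f(+,+)-f(p_2,+)]+f(p_2,+)=f(+,+).
\end{aligned}
$$

Since $F$ is even, $f(+,+)=2[F(+,+)-F(-,+)]$.

To compute this, add a spin at site $0$ and put $H_*=H_s-h_0\sigma_0^z\sigma_1^z$. Then

$$
e^{F(-,+)-F(+,+)}=\frac{{\rm Tr}\,[e^{-(\beta-\ell)H_*}\sigma_0^y\,e^{-\ell H_*}\sigma_0^y]}{{\rm Tr}\,e^{-\beta H_*}}. \tag{6}
$$

Introduce the Majorana operators

$$
\gamma_0=\sigma_0^y,\qquad\gamma_{2j-1}=\sigma_0^x\cdots\sigma_{j-1}^x\sigma_j^z,\qquad\gamma_{2j}=\sigma_0^x\cdots\sigma_{j-1}^x\sigma_j^y .
$$

In terms of them $H_*=-\frac i2\sum_{j=0}^{2R-1}t_j\gamma_j\gamma_{j+1}$, with $t_0=2h_0$. So (6) is the thermal propagator of the end fermion $\gamma_0$. Let $\rho_{*,R}$ be the even spectral measure at the end of the chain with hoppings $t_0,\dots,t_{2R-1}$. Then (6) equals

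$$
\int\rho_{*,R}(d\epsilon)\,\frac{e^{-|\epsilon|\ell}+e^{-|\epsilon|(\beta-\ell)}}{1+e^{-|\epsilon|\beta}}\ \ge\ \int\rho_{*,R}(d\epsilon)\,e^{-|\epsilon|\ell}. \tag{7}
$$

As $R\to\infty$, $\rho_{*,R}$ converges weakly to the measure $\rho_*$ of the infinite chain.

It remains to show that $\rho_*$ has enough weight at low energy. Put $w(y)=\int\rho(d\epsilon)\,y/(y^2+\epsilon^2)$, and define $w_*$ from $\rho_*$ in the same way. The resolvent identity for the added site reads

$$
w_*(y)=\frac1{y+4h_0^2w(y)}.
$$

By assumption $w(y)$ has a finite positive limit as $y\to0$. Hence $0<c_1\le w_*(y)\le c_2$ for $0<y\le1$, and we may take $c_2\ge1/2$.

The upper bound gives $\rho_*([-s,s])\le2c_2s$ for all $s>0$. Energies $|\epsilon|>zy$ therefore contribute at most $4c_2/z$ to $w_*(y)$. With $z=8c_2/c_1$, the lower bound gives $\rho_*([-zy,zy])\ge c_1y/2$. Taking $y=1/\ell$, we find

$$
\int\rho_*(d\epsilon)\,e^{-|\epsilon|\ell}\ge\frac{c_1e^{-z}}{2\ell}.
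$$

Together with (6) and (7), this proves (5). ∎

The power $1/\ell$ reflects the dimension $1/2$ of the operator that reverses a fixed Ising boundary condition [20]. The lemma says that no pair of time-dependent fields costs more than this reversal.

### C. Exchanging two copies

Let $\phi_1,\phi_2$ be independent samples from states at $x_1,x_2$. We write $\mathbb P$ and $\mathbb E$ for their joint law and expectation, and put $\eta=\phi_2-\phi_1$.

Let $I=[a,b]$ have length $\ell\ge2$. Define $u=\eta$ on $I$, let $u$ fall linearly to zero on the two *ramps* $[a-1,a]$ and $[b,b+1]$, and set $u=0$ elsewhere. The map

$$
T_I(\phi_1,\phi_2)=(\phi_1+u,\ \phi_2-u)
$$

is an involution that exchanges the paths on $I$.

**Lemma 2.** *For every Borel set ${\cal E}$ of pairs of paths,*

$$
\mathbb P({\cal E})\ge\mathbb E\big[\mathbf 1_{\cal E}(T_I(\phi_1,\phi_2))\,e^{-D_I}\big], \tag{8}
$$

*where*

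$$
D_I=\kappa(x_2-x_1)\int_I\eta+2W_I+2(\nu-1)\ln\ell+Y_I ,
$$

$$
W_I=\int_Id\tau\int_{I^c}d\tau'\,J(\tau-\tau')\eta(\tau)\eta(\tau'),\qquad\mathbb E|Y_I|\le c. \tag{9}
$$

*Proof.* Work first at finite $k$. Describe each path by its values at $a-1,a,b,b+1$ and by the Brownian bridges between these times. The map $T_I$ exchanges the values at $a$ and $b$ and the bridges over $I$. It changes no other coordinate, so it preserves the product of the Lebesgue and bridge measures. Thus (8) holds with equality if $D_I$ is replaced by the change in the total action.

Put $v=\eta-u$, which vanishes on $I$. The Gaussian part of the action changes by exactly

$$
\begin{aligned}
&\kappa(x_2-x_1)\int u+M[\eta(a)\eta(a-1)+\eta(b)\eta(b+1)]\\
&\qquad-(\kappa+2J_0)\int uv+2\iint J_\beta(\tau-\tau')\,u(\tau)v(\tau').
\end{aligned}\tag{10}
$$

The sum of the two $U$ terms changes only on the ramps, and so by a bounded amount. Off the ramps the new fields $\lambda(\phi_i\pm u)$ are the exchanged fields of Lemma 1. The $F$ terms therefore raise the action by at most $2(\nu-1)\ln\ell+c$.

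Let $D_I^{(k)}$ be (10) plus $2(\nu-1)\ln\ell+c$. Then (8) holds at finite $k$ with $D_I^{(k)}$ in place of $D_I$.

The part of the double integral with $\tau'$ farther than $r$ from $I$ has mean absolute value at most $c\ell/r$, uniformly in $k$. Hence $(\phi_1,\phi_2,D_I^{(k)})$ converges in law to $(\phi_1,\phi_2,D_I)$, where $D_I$ is the same expression with $J$ in place of $J_\beta$. Fatou's lemma gives (8) with any bounded continuous nonnegative function in place of $\mathbf 1_{\cal E}$. This is an inequality between measures, so it extends to Borel sets.

Finally, each term of $D_I$ that is collected in $Y_I$ is a constant or has a time argument confined to a ramp. Its mean absolute value is therefore bounded. ∎

**Lemma 3.** *One always has $\mathbb E|W_I|\le c\ln\ell$. If $\bar\eta$ equals a constant $\Delta$ almost surely, then*

$$
\frac{W_I}{\ln\ell}\to\frac{2\Delta^2}{\nu g}\quad\text{in }L^1\quad(\ell\to\infty). \tag{11}
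$$

*Proof.* We have $\int_I\int_{I^c}J=2\int_0^\infty\min(\tau,\ell)J(\tau)\,d\tau$. With (2), this gives the first statement. The same formula shows that replacing $J(\tau)$ by $(\nu g)^{-1}(1+|\tau|)^{-2}$ changes $W_I$ by $o(\ln\ell)$ in $L^1$.

The two sides of $I$ are treated alike. For the left side,

$$
\int_0^\ell ds\int_0^\infty ds'\,\frac{\eta(a+s)\eta(a-s')}{(1+s+s')^2}=\int_0^\infty\frac{dq}q\,e^{-q}X_qX_q',
$$

where

$$
X_q=q\int_0^\ell e^{-qs}\eta(a+s)\,ds,\qquad X_q'=q\int_0^\infty e^{-qs}\eta(a-s)\,ds .
$$

Let $\delta(q)$ be the larger of the $L^2$ distances from $\Delta$ of the two averages $q\int_0^\infty e^{-qs}\eta(\pm s)\,ds$. It is bounded, and it tends to zero as $q\to0$ by the ergodic theorem. By stationarity,

$$
\|X_q-\Delta(1-e^{-q\ell})\|_2\le2\delta(q),\qquad\|X_q\|_2\le c\min(1,q\ell).
$$

Thus $\mathbb E|X_qX_q'-\Delta^2(1-e^{-q\ell})|\le c\min(\delta(q),q\ell)$. This error integrates to $o(\ln\ell)$, while the main term integrates to $\Delta^2\ln(1+\ell)$. ∎

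**Lemma 4.** *Let $n_\pm=n(x_0\pm0)$. There are states $\mu_\pm$ at $x_0$ in which $\bar\phi=n_\pm$ almost surely.*

*Proof.* Consider first any two states at $x_1<x_2$. Taking ${\cal E}$ to be the whole space in (8) gives $\mathbb E e^{-D_I}\le1$. On the other hand, $D_I/\ell\to\kappa(x_2-x_1)\bar\eta$ in probability. Hence $\bar\phi_2\ge\bar\phi_1$ almost surely.

Now choose $x_k\to x_0$ from below, so slowly that $n_k(x_k)\to n_-$. Let $\mu_-$ be a resulting state. Its mean is $n_-$. Compare it with an independent state obtained at a fixed $x<x_0$, whose mean is $n(x)$. Averaging over the latter shows that $\bar\phi\ge n(x)$ almost surely in $\mu_-$.

Letting $x\uparrow x_0$ gives $\bar\phi\ge n_-$. Since the mean is $n_-$, equality holds almost surely. The state $\mu_+$ is constructed in the same way. ∎

### D. Counting the domains

*Proof of Theorem 1.* Suppose that $\Delta=n_+-n_->0$. Sample $\phi_1$ from $\mu_-$ and $\phi_2$ from $\mu_+$. By (9) and (11),

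$$
\frac{D_I}{\ln\ell}\to\theta=\frac{4\Delta^2}{\nu g}+2(\nu-1)\quad\text{in probability}. \tag{12}
$$

To count domains we must be able to read their endpoints off a path. We use cumulative sums, as in change-point detection [21].

Put $\bar n=(n_++n_-)/2$, and take integers $a\in(L,2L]$ and $b\in(4L,5L]$. Let ${\cal E}^+_{ab}$ be the set of paths such that, for every integer $r$ with $r_0\le r\le L$,

$$
\int_a^{a+r}(\phi-\bar n)>0,\qquad\int_{b-r}^b(\phi-\bar n)>0,
$$

$$
\int_{a-r}^a(\phi-\bar n)<0,\qquad\int_b^{b+r}(\phi-\bar n)<0 .
$$

Define ${\cal E}^-_{ab}$ by reversing all four inequalities.

Suppose a path lies in both ${\cal E}^+_{ab}$ and ${\cal E}^+_{a'b'}$, with $a'-a\ge r_0$. Then $\int_a^{a'}(\phi-\bar n)$ would be both positive and negative. So $|a-a'|<r_0$, and likewise $|b-b'|<r_0$. A path therefore lies in at most $r_0^2$ of these sets. The same holds for ${\cal E}^-$, and hence

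$$
\sum_{a,b}\mu_-({\cal E}^+_{ab})\le r_0^2,\qquad\sum_{a,b}\mu_+({\cal E}^-_{ab})\le r_0^2 . \tag{13}
$$

After the exchange, the first path coincides with $\phi_2$ on $I=[a,b]$ and with $\phi_1$ beyond the ramps. For the second path the roles are reversed. The ramps change the integrals above only by $\pm\eta(a)/2$ or $\pm\eta(b)/2$.

By Lemma 4 the forward and backward averages of $\phi_1$ and $\phi_2$ converge almost surely to $n_-$ and $n_+$. By stationarity we can therefore fix $r_0$, *independently of $a$, $b$ and $L$*, so that

$$
T_I(\phi_1,\phi_2)\in{\cal E}^+_{ab}\times{\cal E}^-_{ab}
$$

with probability at least $3/4$. No rate of convergence is needed.

Fix $\varepsilon>0$. Since $2L<\ell<4L$, (12) shows that for large $L$ we also have $D_I\le(\theta+\varepsilon)\ln L$ with probability at least $3/4$. Both events occur together with probability at least $1/2$, so (8) gives

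$$
\mu_-({\cal E}^+_{ab})\,\mu_+({\cal E}^-_{ab})\ge\tfrac12L^{-\theta-\varepsilon}.
$$

Take square roots and sum over the $L^2$ pairs $(a,b)$. The Schwarz inequality and (13) yield

$$
2^{-1/2}L^{2-(\theta+\varepsilon)/2}\le r_0^2 .
$$

Letting $L\to\infty$ and then $\varepsilon\to0$, we obtain $\theta\ge4$. Explicitly,

$$
\frac{\Delta^2}g\ge1\quad(\nu=1),\qquad\frac{\Delta^2}{2g}+\frac12\ge1\quad(\nu=2). \tag{14}
$$

Both inequalities are (4). ∎

*Proof of the Corollary.* The number of jumps per period is less than $g^{-1/2}$. This gives (i), and shows that there is at most one jump for $g\ge1/4$. Since $n$ is odd, a single jump must lie at a point with $x\equiv-x$ modulo 1.

For a cosine barrier, shift $\phi$ by $x$ and expand the partition function in $U$ and $\lambda$. The spin correlators are nonnegative by Griffiths' inequalities [22], and only even powers of $\lambda$ occur. So $Z(x)$ is a Fourier series with nonnegative coefficients, and $Z(x)\le Z(0)$.

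Since $\partial_x\ln Z=\kappa\beta(n_k-x)$, we get $\int_0^xn\le x^2/2$ for $x>0$. Hence $n(+0)=0$, and there is no jump at integer $x$. ∎

## IV. DEEP BARRIERS

We now prove Theorem 2. Rescaling $\phi$ and $x$ by $p$ replaces $g$ by $p^2g$. It therefore suffices to show that, for $p=1$ and $g<1$, the jump at $x=1/2$ tends to one as $V\to\infty$. For large $V$ the resulting $p$ jumps then leave a total rise smaller than $g^{1/2}$, so Theorem 1 forbids any others.

We compare the dot with an Ising chain, in the spirit of Spohn and Dümcke [23]. We use the following result [11,12]; see Corollary 4 of [13].

> Let $\zeta>1$, and give spins $\xi_i=\pm1$ the weight $\exp\sum_{i<j}K^0_{j-i}\xi_i\xi_j$, with $K^0_d=\zeta/(2d^2)$ for $d\ge2$. If $K_1^0$ is large enough, the spontaneous magnetization satisfies $m_*\ge\zeta^{-1/2}$.

Choose $S<1/2$ and $\zeta$ with $1<\zeta<4S^2/g$. Fix such a $K_1^0\ge K_2^0$, and put $K_d=4K^0_{2d-1}$. By (2) there is an integer $d_0\ge1$ such that

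$$
2S^2\int_0^1d\tau\int_d^{d+1}d\tau'\,J(\tau-\tau')\ge K_d\qquad(d>d_0). \tag{15}
$$

Set $s=\phi-1/2$ and $x=1/2+\delta$, with $0<\kappa\delta\le1$. Relative to Brownian loops, the weight of a path is

$$
\exp\Big[-\int{\cal W}(|s|)+\iint J_\beta\,s(\tau)s(\tau')+\kappa\delta\int s\Big],
$$

where ${\cal W}(r)=V\cos2\pi r+(\kappa/2+J_0)r^2$.

### A. The path seldom approaches the top of the barrier

Let $G_i$ be the indicator that $|s|\ge S$ throughout $[i-d_0,i+d_0+1]$. Extend this interval by one unit at each end, and call the result the *window* of $i$. We claim that, given $|s|$ outside the window, the probability of $G_i=1$ tends to one as $V\to\infty$. The convergence is uniform in the conditioning, in $\delta$, and in large $\beta$.

Fix $S'\in(S,1/2)$. As a comparison measure, take the Brownian bridge from $0$ to $0$ across the window, conditioned on $|s|\le S'$ and weighted by

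$$
\exp\Big[-\Omega\int_{i-d_0}^{i+d_0+1}\chi(|s|)\,d\tau\Big],\qquad\chi(r)=(S^2-r^2)_+^2 .
$$

As $\Omega\to\infty$, this weight tends boundedly to $G_i$. The event $G_i=1$ has positive probability for the conditioned bridge. Its probability under the comparison measure therefore tends to one.

Fix a large $\Omega$, and take $V$ so large that ${\cal W}$ and ${\cal W}-\Omega\chi$ both decrease on $[0,S']$. This is possible because $\sin2\pi r\ge cr$ on that interval.

On a time mesh, the conditional density $f$ of $r=|s|$ in the window is a product of one-site factors and a partition function $Z(r)$ for the signs of $s$. The signs form an Ising ferromagnet, with couplings proportional to $r_jr_{j'}$ and fields proportional to $r_j$. The comparison density $\tilde f$ has the same form. Its partition function $\tilde Z(r)$ retains only the nearest-neighbor couplings inside the window.

By Griffiths' inequalities, the mixed second derivatives of $\ln Z$ are nonnegative, and $Z/\tilde Z$ is nondecreasing. The ratio of the one-site factors of $f$ and $\tilde f$ is nondecreasing on $[0,S']$, and $\tilde f$ vanishes if some $r_j>S'$. It follows that

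$$
f(r\vee r')\,\tilde f(r\wedge r')\ge f(r)\,\tilde f(r').
$$

By Holley's inequality [24], $f$ stochastically dominates $\tilde f$. The resulting lower bound on the probability of $G_i=1$ survives refinement of the mesh. Indeed, this event is closed, and its boundary is a null set for the comparison measure. This proves the claim.

In particular, $G_i=1$ has conditional probability close to one given all $G_j$ with $|j-i|>2d_0+2$. By the theorem of Liggett, Schonmann, and Stacey [25], the $G_i$ dominate independent Bernoulli variables whose mean tends to one as $V\to\infty$.

### B. Comparison with the Ising chain

Given $|s|$, the signs of the excursions of $s$ form an Ising ferromagnet in a positive field. If $G_i=1$, let $\epsilon_i$ be the sign of $s$ on $[i,i+1]$.

Two such signs coincide when $|i-j|\le d_0$. At larger distances their coupling is at least $K_{|i-j|}$, by (15). Each feels a field of at least $h=\kappa\delta S$.

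Fix $L$ and take $\beta$ large. Griffiths' inequalities give

$$
n_k(\tfrac12+\delta)-\tfrac12\ge S\,\mathbb E\,\Psi(G). \tag{16}
$$

Here $\Psi(G)=G_0\langle\epsilon_0\rangle$ is computed on the sites $|i|\le L$ with weight

$$
\exp\Big[\sum_{i<j}K_{j-i}G_iG_j\epsilon_i\epsilon_j+h\sum_iG_i\epsilon_i\Big].
$$

The function $\Psi$ is nondecreasing in $G$.

It remains to remove the dilution. We use Griffiths' representation of a spin one by two Ising spins [26]; a different treatment of dilution is given in [15]. Put $y_i=(\xi_{2i}+\xi_{2i+1})/2$ for $|i|\le L$, and give the $\xi$ the weight

$$
\exp\Big[K_1^0\sum_i\xi_{2i}\xi_{2i+1}+\sum_{i<j}K_{j-i}y_iy_j+h\sum_iy_i\Big].
$$

Conditioning on $\tilde G_i=y_i^2$ shows that $\langle y_0\rangle=\mathbb E\,\Psi(\tilde G)$. Given all the other spins, $\tilde G_i=0$ has probability at least

$$
\Big[1+\exp\Big(2K_1^0+2\sum_{d\ge1}K_d+1\Big)\Big]^{-1}>0 .
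$$

This number does not depend on $V$, $L$ or $\delta$. For large $V$, Section IV A thus shows that $G$ dominates $\tilde G$. Hence $\mathbb E\,\Psi(G)\ge\langle y_0\rangle$.

Every coupling between the $\xi$ is at least the corresponding $K^0_d$. So $\langle y_0\rangle$ is at least the magnetization of the quoted chain, with free ends, in the field $h/2$. In a positive field the infinite chain has a unique state [27], whose magnetization is at least $m_*$.

Letting $k\to\infty$ and then $L\to\infty$ in (16), we find $n(\frac12+\delta)-\frac12\ge S\zeta^{-1/2}$ for every small $\delta>0$. By the symmetry $n(1-x)=1-n(x)$, the jump is at least $2S\zeta^{-1/2}$. Since $S$ and $\zeta$ may be taken as close to $1/2$ and $1$ as we wish, Theorem 2 follows. ∎

## V. DISCUSSION

For noninteracting electrons the population of the dot is continuous at zero temperature, for every finite barrier and with or without spin. This answers the question left open in [5]: the charge states neglected in the two-state model cannot restore the staircase. It also confirms that the smearing found in [2,4] persists at all transmissions.

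Equation (14) explains why the same bound holds with spin. Sharing the charge between two channels halves its contribution to the wall exponent, and the spin mode supplies at most the other half of the critical value.

A phase with half-integer plateaus needs two jumps per period, and hence $2g^{1/2}<1$. The intermediate phases obtained in [5] at $g=1$ and $g=1/2$ therefore do not occur in the model (1). Neither do the staircase phases found there for $g\ge1$. The variational method bounds the energy from above, and a crossing of two trial energies need not be a singularity of the exact one.

Half-integer plateaus do exist at stronger repulsion. Theorem 2 with $p=2$ produces them for every $g<1/4$, using a barrier with a second well at half-integer charge. More generally, the largest number of jumps per period for spinless electrons is exactly $\lceil g^{-1/2}\rceil-1$. Taking $g$ just below $1/p^2$ shows that the coefficient in (4) cannot be raised. By the duality noted in [5], the spinless results also constrain the flux jumps of an Ohmically shunted SQUID.

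The theorems have the following limits.

1. They hold for all cutoffs of the form (1)–(3). The sharp frequency cutoff used in [5,6] is not of this form, and we make no claim about it. The phases proposed there were put forward as properties of the dot, so they should not depend on that choice.
2. For $g<1/4$ we have not decided whether a pure cosine barrier can give half-integer plateaus.
3. With spin, Theorem 2 applies to $\lambda=0$ with $g$ replaced by $2g$, so jumps do occur for $g<1/2$. We have not proved that they occur for $1/2\le g<1$, where the spin mode must contribute to the wall.
4. We have not shown that (4) becomes an equality where a jump first appears, as it does for Ising chains [15].
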